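\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\ii{\mathrm{i}}
\def\R{\mathcal{R}}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\curve{\mathcal{C}}
\def\fp{\mathrm{f.p.}}
\def\qed{\hfill$\blacksquare$}

\title{Seiberg--Witten prepotentials and topological string amplitudes\\ from Ronkin functions beyond the Harnack locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Ronkin function of a spectral curve is a limit shape of dimers in weak transverse flux. For the Harnack curves of local $\mathbb P^1\times\mathbb P^1$, Semenyakin expressed the Seiberg--Witten prepotential through the volume under this shape. We prove a formula of this kind for every Newton polygon and every nondegenerate complex curve, including the dependence on all masses. The volume itself is a global K\"ahler potential of the special geometry.

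We then compute the Fourier transform of the Ronkin function, in any number of variables, as a bilinear expression in the equivariant $I$-function of a toric Calabi--Yau manifold. For curves, its finite part at zero frequency expresses the volume through the genus zero Gopakumar--Vafa invariants and $\zeta(3)$, with no undetermined constant.
\end{abstract}

\section{Introduction}

\paragraph{Results of the paper.}
Let $\Delta\subset\mathbb R^n$ be an $n$-dimensional convex lattice polytope, and put $\A=\Delta\cap\mathbb Z^n$. Let $P=\sum_{m\in\A}c_m\lambda^m$ be a Laurent polynomial with complex coefficients, non-zero at the vertices of $\Delta$. Its Ronkin function is
\begin{equation}
\R_P(x)=\int_{[0,2\pi]^n}\log|P(e^{x+\ii\theta})|\,\frac{d^n\theta}{(2\pi)^n},\qquad x\in\mathbb R^n .
\end{equation}
When $P$ is the characteristic polynomial of a periodic dimer model, $\R_P$ is the free energy per cell \cite{KOS}. After rescaling it is also a limit shape of the model with flux $q\to1$ \cite{KO05,S}.

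Semenyakin \cite{S} considered the polynomial
\begin{equation}\label{toda}
P=\lambda+\frac Z\lambda+\mu+\frac1\mu-U
\end{equation}
on the Harnack locus $Z>0$, $U\ge 2(\sqrt Z+1)$. He showed that the volume under $\R_P$, corrected by integrals along the boundary of the amoeba, solves the Seiberg--Witten equation in $U$. His proof uses that the curve covers its amoeba twice. He left open the extension beyond the Harnack locus and the dependence on $Z$. We settle both questions for all polygons, and then determine the whole shape.

\begin{enumerate}
\item For any polygon and any nondegenerate complex curve, the prepotential is given by (Theorem~1)
\begin{equation}\label{main1}
d\F=\sum_I a^D_I\,da_I,\qquad \Re\F=\sum_I\Re a_I\,\Re a^D_I-2\V .
\end{equation}
Here $\V$ is the finite part of the volume under $\R_P$, and $I$ runs over both Coulomb moduli and masses. It follows that the volume is a single-valued K\"ahler potential on the whole Coulomb branch.

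\item Suppose that $\Delta$ has a regular unimodular triangulation, as every polygon does, and let $X$ be the associated toric Calabi--Yau $(n+1)$-fold. Near the large radius point the Fourier transform of $\R_P$ is (Theorem~2)
\begin{equation}\label{main2}
\widehat\R_P(\xi)=\frac{(-1)^n}{2^{n+1}}\int_X I(c)\,I(\bar c)\prod_{m\in\A}\frac{\Gamma(1-D_m)}{\Gamma(1+D_m)} .
\end{equation}
Here $D_m$ are the toric divisors, $I$ is Givental's function, and the frequency $\xi$ is the equivariant parameter of the Calabi--Yau torus.

\item For $n=2$ let $S_P$ be the maximum of the affine pieces of $\R_P$. Near the large radius point (Theorem~3)
\begin{equation}\label{main3}
\iint_{\mathbb R^2}(\R_P-S_P)\,dx\,dy=\frac{\chi(X)\zeta(3)}4-\frac12\sum_{\beta\ne0}n_\beta\,\mathcal L(Q^\beta),\qquad
\mathcal L(Q)=\Re\big(\mathrm{Li}_3(Q)-\log|Q|\,\mathrm{Li}_2(Q)\big),
\end{equation}
where $n_\beta$ are the genus zero Gopakumar--Vafa invariants of $X$.
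\end{enumerate}
These statements concern the $q\to1$ side of \cite{S}. We prove nothing about its box-counting proposal at finite $q$.

\paragraph{Limit shapes and prepotentials.}
Prepotentials were obtained from limit shapes of partitions in \cite{NO}, and related to Ronkin functions in \cite{MN}. Kenyon and Okounkov \cite{KO03} studied the volume under the Ronkin function of a Harnack curve. Ooguri and Yamazaki \cite{OY} proposed to relate this volume to the genus zero string amplitude.

The closest result to ours is due to Zahabi \cite{Z}. For real Harnack families of genus one with fixed boundary coefficients, in particular for local $\mathbb P^2$ and diagonal local $\mathbb P^1\times\mathbb P^1$, he obtains $\F=mA-2V$. Here $m$ and $A$ are the height and the area of the bounded facet, and $V$ is the volume measured from the nodal curve. For these two families he also finds the constant $\chi\zeta(3)/4$ in the tropical limit. Formula (\ref{main1}) extends his identity to all genera, to complex curves and to varying masses, where facets need not exist.

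Our proof moves the volume integral to the curve. In this it is close to Krichever's description of the Ronkin function \cite{K} and to the K\"ahler potential of Hitchin systems \cite{H}. It uses the regulator form, whose role in local mirror symmetry is explained in \cite{DK}.

\paragraph{Hypergeometric functions and the Gamma class.}
The right side of (\ref{main2}) has the form of the two-sphere partition function of a gauged linear sigma model \cite{BC,DGLL}. The relation of that function to the K\"ahler potential and to the Gamma class was proposed in \cite{JKLMR,HJLM}, and prescriptions for local geometries were given in \cite{PS,HM}. Mellin transforms of powers of $P$ are known to be $\A$-hypergeometric \cite{BFP}, and bilinear sums over a triangulation occur in the quadratic relations of \cite{MH}. The idea that zeta values measure the error of tropicalization is from \cite{AGIS}. What is new here, as far as we know, is the exact identification of these expressions with the Ronkin function and its volume.

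\paragraph{Structure of the paper.}
Section~\ref{s:vol} defines the regularized volume and writes it as an integral over the curve. Sections~\ref{s:SW}, \ref{s:Fourier} and \ref{s:GW} prove (\ref{main1}), (\ref{main2}) and (\ref{main3}). Besides classical facts, we use two published theorems: the rank of the $\A$-hypergeometric system and the toric mirror theorem. Each is stated where it is needed. Section~\ref{s:disc} lists what remains open.

\section{Volume under the Ronkin function}\label{s:vol}

In this section we introduce two regularizations of the volume, which differ by a function of the boundary coefficients. We use freely that $\R_P$ is convex, with gradient in $\Delta$ \cite{PR}. The letters $C$ and $\delta$ denote positive constants.

\subsection{Dominant monomials}

For $r\in\mathbb R^\A$ put $T_r(x)=\max_m(r_m+\langle m,x\rangle)$. We need the H\"older continuity of the Mahler measure (cf.\ \cite{DH}), and include a short proof.

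\paragraph{Lemma 1.} \emph{There are $C,\alpha>0$, depending only on $\Delta$, with the following property. If $P,P'$ have exponents in $\A$ and $\max|c_m|=\max|c'_m|=1$, then $|\R_P(0)|\le C$ and $|\R_P(0)-\R_{P'}(0)|\le C\max|c_m-c'_m|^\alpha$.}

\paragraph{Proof.} Let $k$ bound the width of $\Delta$ in each coordinate, and put $\alpha=1/2k$. On the unit circle, the modulus of a one-variable polynomial $p$ of degree at most $k$ is $M(p)$ times at most $k$ factors $|1-\rho e^{\pm\ii\theta}|$ with $|\rho|\le1$. The Mahler measure $M(p)$ is at least $2^{-k}$ times the modulus of any coefficient $p_j$. The integrals of $|1-\rho e^{\ii\theta}|^{-1/2}$ are uniformly bounded, so H\"older's inequality gives $\int|p|^{-\alpha}d\theta\le C|p_j|^{-\alpha}$.

Applying this to each variable in turn, we get $\int|P|^{-\alpha}d^n\theta\le C$. By Jensen's inequality this bounds $\R_P(0)$ from below, and the upper bound is trivial. The second claim follows by integrating $|\log a-\log b|\le\alpha^{-1}|a-b|^\alpha(a^{-\alpha}+b^{-\alpha})$ with $a=|P|$, $b=|P'|$. \qed

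\medskip
By rescaling, $\R_P(x)$ is continuous in $c$, and $|\R_P-T_{\log|c|}|\le C$. Moreover, suppose that $P'$ is obtained from $P$ by deleting monomials which at the point $x$ are at most $e^{-d}$ times the largest one, with $d>0$. Then
\begin{equation}\label{delete}
|\R_P(x)-\R_{P'}(x)|\le Ce^{-\alpha d}.
\end{equation}

\subsection{Two regularizations}

From here to the end of Section~\ref{s:SW} we take $n=2$ and write
\[
\lambda=e^z,\qquad\mu=e^w,\qquad z=x+\ii\theta,\qquad w=y+\ii\phi .
\]

\paragraph{Volume above the frozen planes.} For a side $E$ of $\Delta$ let $P_E$ be the sum of the monomials on $E$. The function $\ell_P=\max_E\R_{P_E}$ is piecewise linear and depends only on the boundary coefficients. If $\nu$ is an outer normal to $E$, then $\R_P((x,y)+s\nu)-s\max_{m\in\Delta}\langle m,\nu\rangle$ decreases to $\R_{P_E}(x,y)$ as $s\to\infty$. Hence $\ell_P\le\R_P$.

At any distant point there is a side such that the monomials off it are exponentially small compared with the largest one. By (\ref{delete}), $\R_P-\ell_P$ decays exponentially, locally uniformly in $c$. Therefore
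\begin{equation}
V(P)=\iint_{\mathbb R^2}(\R_P-\ell_P)\,dx\,dy
\end{equation}
is finite, non-negative and continuous in $c$. It does not change under $\mathrm{GL}(2,\mathbb Z)$ substitutions.

\paragraph{Finite part.} Call $P$ \emph{nondegenerate} if the curve $\curve=\{P=0\}\subset(\mathbb C^*)^2$ is smooth and all $P_E$ have simple roots. Then $\curve$ is connected, has genus $g$, and has $N$ punctures $p_1,\dots,p_N$. Here $g$ and $N$ are the numbers of interior and boundary lattice points of $\Delta$.

After an $\mathrm{SL}(2,\mathbb Z)$ substitution we may assume that no side of $\Delta$ is vertical, as is already the case for (\ref{toda}). Then $e_j=-\mathrm{ord}_{p_j}\mu$ is non-zero, and $y\to\mathrm{sign}(e_j)\,\infty$ at $p_j$. Near $p_j$ we have
\begin{equation}\label{tent}
z=\kappa_jw+M_j+O(e^{-\delta|y|}),\qquad\kappa_j=\mathrm{ord}_{p_j}\lambda/\mathrm{ord}_{p_j}\mu .
\end{equation}
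The remainder is holomorphic in $c$ and in a local coordinate at $p_j$, so the estimate can be differentiated. The constants $M_j$ are the masses.

We write $\simeq$ for equality up to $O(e^{-\delta\Lambda})$ as $\Lambda\to\infty$. If a function of $\Lambda$ is $\simeq$ a polynomial, its finite part $\fp$ is the constant term of that polynomial. Put $\curve_\Lambda=\curve\cap\{|y|\le\Lambda\}$.

\paragraph{Lemma 2.} \emph{Let $P$ be nondegenerate and $K>\max|\kappa_j|$. The following finite parts exist and are equal:}
\begin{equation}\label{Vdef}
\V(P):=\fp\int_{-\Lambda}^{\Lambda}dy\int_{-K\Lambda}^{K\Lambda}dx\;\R_P(x,y)=\fp\,\frac1{4\pi}\int_{\curve_\Lambda}x^2\,dy\wedge d\phi .
\end{equation}

\paragraph{Proof.} Since no side is vertical, the highest and lowest coefficients of $P$ in $\lambda$ are monomials in $\mu$. Let $x_k(w)$ be the logarithms of the moduli of the roots in $\lambda$. Then $\sum_kx_k$ is an affine function of $y$. By Jensen's formula, $\R_P$ is an affine function plus $\int\sum_k\max(x,x_k)\,d\phi/2\pi$.

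For large $\Lambda$ and $|y|\le\Lambda$ all $|x_k|$ are below $K\Lambda$, and
\[
\int_{-K\Lambda}^{K\Lambda}\max(x,x_k)\,dx=\tfrac12x_k^2+K\Lambda x_k+\tfrac12K^2\Lambda^2 .
\]
After summation and integration, the terms $\frac12x_k^2$ give the right side of (\ref{Vdef}), which is $\simeq$ a cubic polynomial by (\ref{tent}). All other terms give polynomials in $\Lambda$ without constant term. \qed

\medskip
The difference $\V-V=\fp\iint\ell_P$ depends only on the boundary coefficients.

\section{Prepotential of an arbitrary complex curve}\label{s:SW}

In this section we compute the variation of $\V$ by the Riemann bilinear relation and integrate the result. No reality condition is imposed on $P$.

\subsection{Periods and masses}

Choose a base point $o\in\curve$ with $y(o)=0$ at which $dw\ne0$. Take loops $A_i,B_i$ at $o$, for $i=1,\dots,g$, and paths $\gamma_j$ from $o$ to $p_j$. Let $A_{g+j}$ be the boundary circle of $\curve_\Lambda$ around $p_j$, with the boundary orientation, so that $\oint_{A_{g+j}}dw=2\pi\ii e_j$. We require that cutting $\curve_\Lambda$ along the loops and paths gives a disc with positively oriented boundary
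\begin{equation}\label{word}
\prod_{i=1}^gA_iB_iA_i^{-1}B_i^{-1}\ \prod_{j=1}^N\gamma_jA_{g+j}\gamma_j^{-1}.
\end{equation}
We let the paths avoid the zeros of $dw$, and let $\gamma_j$ end along a line $\phi=\phi_j$. For nearby $c$ we lift the same paths from the $w$-plane.

Continue $z$ and $w$ along each path from fixed branches at $o$. This also fixes $M_j$. Define
\begin{equation}\label{periods}
\begin{aligned}
a_i&=\frac1{2\pi\ii}\oint_{A_i}z\,dw,& a^D_i&=-\oint_{B_i}z\,dw,\\
a_{g+j}&=e_jM_j,& a^D_{g+j}&=\lim_{p\to p_j}\Big(\int_o^pz\,dw-\frac{\kappa_j}2w(p)^2-M_jw(p)\Big)+\pi\ii\sum_{k<j}a_{g+k},
\end{aligned}
\end{equation}
where the last integral runs along $\gamma_j$. These functions are holomorphic in $c$. Up to a factor $-2\pi\ii$ in $a^D$, the first line gives the periods used in \cite{S}.

Let a dot denote the derivative along a holomorphic tangent vector to the space of coefficients, taken at fixed $w$. We use two closed forms on $\curve$:
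\begin{equation}
\omega=\dot z\,dw=-\frac{\dot P\,dw}{\partial_zP},\qquad\eta=x\,d\phi-y\,d\theta=\Im(z\,dw)-d(y\theta).
\end{equation}
The form $\omega$ is holomorphic on $\curve$, and $\omega=(\dot M_j+O(e^{-\delta|y|}))\,dw$ near $p_j$. The regulator form $\eta$ is closed because $d\eta=\Im(dz\wedge dw)$ vanishes on a complex curve. Near $p_j$ it equals $\Re M_j\,d\phi$ up to exponentially small terms.

Write $\omega(\gamma)=\int_\gamma\omega$, and similarly for $\eta$. Since $y(o)=0$, for all $I=1,\dots,g+N$ we have
\begin{equation}\label{Aper}
\omega(A_I)=2\pi\ii\,\dot a_I,\qquad\eta(A_I)=2\pi\,\Re a_I .
\end{equation}
In particular $\sum_ja_{g+j}$ is constant. If all $\dot a_I$ vanish, then $\omega$ has no poles and no $A$-periods, so $\omega=0$ and $\dot P$ is proportional to $P$. Thus $a_1,\dots,a_{g+N-1}$ are local coordinates on the $(g+N-1)$-dimensional space of curves.

\subsection{The closed formula}

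\paragraph{Theorem 1.} \emph{In a neighbourhood of any nondegenerate $P$ there is a holomorphic function $\F$ such that}
\begin{equation}\label{thm1}
d\F=\sum_{I=1}^{g+N}a^D_I\,da_I,\qquad\Re\F=\sum_{I=1}^{g+N}\Re a_I\,\Re a^D_I-2\V .
\end{equation}

\medskip\noindent
The first equation contains the Seiberg--Witten equations $\partial\F/\partial a_i=a^D_i$ and also fixes all derivatives in the masses. The second gives $\F$ up to an imaginary constant, with no integration over the moduli.

\paragraph{Proof.} We will show that the $(1,0)$-part of $d\V$ is
\begin{equation}\label{dV}
\partial\V=\frac14\sum_I\big(\Re a_I\,da^D_I-\ii\,\Im a^D_I\,da_I\big).
\end{equation}
Granting this, put $\mathcal G=\sum\Re a_I\,\Re a^D_I-2\V$. Then (\ref{dV}) gives $2\,\partial\mathcal G=\sum a_I^D\,da_I$. This form is holomorphic and $\partial$-closed, so it is $d\F$ for a holomorphic $\F$. Since $\mathcal G$ is real, $\Re\F-\mathcal G$ is constant, and we absorb the constant in $\F$. The proof of (\ref{dV}) has three steps.

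\begin{itemize}
\item \emph{First variation.} For large $\Lambda$ the surfaces $\curve_\Lambda$ form a smooth family. We can move them by a vector field $Y$ that preserves $w$ near the boundary. By Cartan's formula, the variation of $\int x^2dy\wedge d\phi$ is the integral of $\iota_Y(2x\,dx\wedge dy\wedge d\phi)$, with no boundary term. The integrand depends only on the normal part of $Y$, so off the zeros of $dw$ we may compute it at fixed $w$.

The holomorphic derivative of $x$ is $\dot z/2$, and $dy\wedge d\phi=-\ii\,dy\wedge dw=dw\wedge d\phi$. The expansion in $\Lambda$ can be differentiated by (\ref{tent}), and therefore
\[
\dot\V=\fp\,\frac1{4\pi}\int_{\curve_\Lambda}x\,\omega\wedge d\phi .
\]
From $\omega\wedge dz=\omega\wedge dw=0$ we get $\omega\wedge d(xy)=-\ii\,\omega\wedge(x\,d\phi+y\,d\theta)$. Hence $2x\,\omega\wedge d\phi=\omega\wedge\eta+\ii\,\omega\wedge d(xy)$. By Stokes' theorem the last term contributes a multiple of $\oint_{\partial\curve_\Lambda}xy\,\omega$. On each boundary circle $xy\simeq\kappa_j\Lambda^2\pm\Lambda\,\Re M_j$, so this contribution has no finite part. Thus
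\begin{equation}\label{var}
\dot\V=\fp\,\frac1{8\pi}\int_{\curve_\Lambda}\omega\wedge\eta .
\end{equation}

\item \emph{Bilinear relation.} Let $f$ be a primitive of $\omega$ on the cut disc. Then $\int\omega\wedge\eta$ is the integral of $f\eta$ along (\ref{word}). The $i$-th commutator contributes $\omega(A_i)\eta(B_i)-\omega(B_i)\eta(A_i)$.

Put $\omega_j=\omega(A_{g+j})$ and $\eta_j=\eta(A_{g+j})$. On $A_{g+j}$ both forms are constant multiples of $d\phi$ up to exponentially small errors. So the second product in (\ref{word}) contributes, up to such errors,
\[
\sum_j\big(\omega(\gamma_j)\eta_j-\omega_j\eta(\gamma_j)\big)+\frac12\sum_j\omega_j\eta_j+\sum_{k<j}\omega_k\eta_j .
\]
Since $\sum\omega_j=\sum\eta_j=0$, the last two sums add up to $\frac12\sum_{k<j}(\omega_k\eta_j-\omega_j\eta_k)$. With the chains $B_{g+j}=-\gamma_j-\frac12\sum_{k<j}A_{g+k}$ we obtain
\begin{equation}\label{bil}
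\int_{\curve_\Lambda}\omega\wedge\eta\simeq\sum_{I=1}^{g+N}\big(\omega(A_I)\eta(B_I)-\omega(B_I)\eta(A_I)\big).
\end{equation}

\item \emph{Dual periods.} For $i\le g$ we have $-\omega(B_i)=\dot a^D_i$ and $-\eta(B_i)=\Im a^D_i$. The path $\gamma_j$ meets $\partial\curve_\Lambda$ at $w_j=\mathrm{sign}(e_j)\Lambda+\ii\phi_j$. Differentiating (\ref{periods}) gives
\[
-\omega(B_{g+j})\simeq\dot a^D_{g+j}+\dot M_jw_j .
\]
At $w_j$ we have $y\theta-\Im(\kappa_jw^2/2+M_jw)\simeq-\phi_j\Re M_j$. So the imaginary part of (\ref{periods}) gives
\[
-\eta(B_{g+j})\simeq\Im a^D_{g+j}+\phi_j\Re M_j .
\]
Substitute these values and (\ref{Aper}) into (\ref{bil}). The terms with $\phi_j$ cancel, and
\[
\int_{\curve_\Lambda}\omega\wedge\eta\simeq2\pi\sum_I\big(\Re a_I\,\dot a^D_I-\ii\,\dot a_I\,\Im a^D_I\big)+2\pi\Lambda\sum_j|e_j|\,\dot M_j\,\Re M_j .
\]
\end{itemize}
Taking the finite part in (\ref{var}) gives (\ref{dV}). \qed

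\subsection{The volume is a K\"ahler potential}

The periods and $\F$ depend on the cuts and have monodromy, but the volume does not.

\paragraph{Corollary 1.} \emph{The function $\V$ is real analytic on the set of nondegenerate polynomials. Fix boundary coefficients such that all $P_E$ have simple roots. Then $V$ is a continuous non-negative plurisubharmonic function on the whole space $\mathbb C^g$ of interior coefficients. At every smooth curve, with period matrix $\tau$,}
\begin{equation}
\frac{\partial^2V}{\partial a_i\,\partial\bar a_j}=\frac\pi2\,\Im\tau_{ij},\qquad i,j=1,\dots,g .
\end{equation}

\paragraph{Proof.} Analyticity follows from (\ref{thm1}). The function $\log|P|$ is plurisubharmonic in $c$, and $V$ is a locally uniform limit of its integrals minus constants. At fixed boundary coefficients the masses and $\V-V$ are constant, and $\omega$ is a holomorphic differential. Hence $\partial a^D_j/\partial a_i=-2\pi\ii\tau_{ij}$. Applying $\bar\partial$ to (\ref{dV}) gives $\frac14\Re(-2\pi\ii\tau_{ij})$. \qed

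\paragraph{Remark.} For $g\geq1$ the volume is therefore not the real part of any holomorphic function. The correction terms in \cite{S} and in (\ref{thm1}) cannot be dropped. For (\ref{toda}) with $Z=1$, all $\Re M_j$ vanish. If also $U>4$, and the cycles are those of \cite{Z}, then $\Re a_1$ and $\Re a_1^D$ are the height and the area of the bounded facet. In this case (\ref{thm1}) reduces to Zahabi's identity.

\section{Fourier transform of the limit shape}\label{s:Fourier}

In this section $n\ge1$ is arbitrary and all $c_m$ are non-zero. We show that $\widehat\R_P$ solves a hypergeometric system in both $c$ and $\bar c$, and identify the solution by its tropical limit. Our convention is $\widehat f(\xi)=\int e^{-\ii\langle\xi,x\rangle}f(x)\,d^nx$, extended to tempered distributions.

\subsection{Hypergeometric series}

Fix a regular unimodular triangulation $\mathcal T$ of $\Delta$, and identify each $n$-simplex $\sigma\in\mathcal T$ with its set of vertices. Let $\mathcal K\subset\mathbb R^\A$ be the open cone of those $r$ for which the graph of $T_r$ is dual to $\mathcal T$. For $r\in\mathcal K$ and each $\sigma$ there is one point $x_\sigma(r)$ at which the maximal terms of $T_r$ are those indexed by $\sigma$. The \emph{large radius domain} is
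\[
\mathcal U=\{c:\ \log|c|\in s_0r_*+\mathcal K\},
\]
where $r_*\in\mathcal K$ is fixed and $s_0$ is sufficiently large.

Let $\mathcal H$ be the finite set of affine hyperplanes spanned by points of $\A$. Call $\xi\in\mathbb R^n$ \emph{generic} if it is parallel to none of them. Define the imaginary vector $D^\sigma\in\mathbb C^\A$ by
\begin{equation}
D^\sigma_m=0\quad(m\notin\sigma),\qquad\sum_mD^\sigma_m=0,\qquad\sum_mD^\sigma_m\,m=\frac{\ii\xi}2 .
\end{equation}
For generic $\xi$ its support is exactly $\sigma$. Let $\mathbb L=\{l\in\mathbb Z^\A:\sum l_m=0,\ \sum l_mm=0\}$, and put
\begin{equation}\label{Phi}
\Phi_\sigma(c)=\sum_{l\in\mathbb L}\ \prod_{m\in\A}c_m^{D^\sigma_m+l_m}\frac{\Gamma(1+D^\sigma_m)}{\Gamma(1+D^\sigma_m+l_m)},\qquad
G_\sigma=-\frac1{2^{n+1}}\prod_{m\in\sigma}\frac{\Gamma(-D^\sigma_m)}{\Gamma(1+D^\sigma_m)} .
\end{equation}

Only $l$ with $l_k\ge0$ for all $k\notin\sigma$ contribute. So $c^{-D^\sigma}\Phi_\sigma$ is a power series with constant term $1$. Its variables are the ratios of the monomials $k\notin\sigma$ to the monomials of $\sigma$, at the point where the latter are all equal. These ratios are small on $\mathcal U$.

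Because $\sum l_m=0$, the coefficients are at most $C'C^{|l|}$ for $|\Re D^\sigma_m|\le\frac12$. Here $C$ depends only on $\Delta$, and $C'$ is locally bounded in $D^\sigma$. Hence the series converges on $\mathcal U$ and is holomorphic in $D^\sigma$. We define $\Phi_\sigma(\bar c)$ by replacing $\log c$ with its conjugate and keeping $D^\sigma$ unchanged.

\paragraph{Theorem 2.} \emph{For $c\in\mathcal U$, the restriction of $\widehat\R_P$ to generic $\xi$ is the function}
\begin{equation}\label{thm2}
\widehat\R_P(\xi)=\sum_{\sigma\in\mathcal T}G_\sigma\,\Phi_\sigma(c)\,\Phi_\sigma(\bar c).
\end{equation}

\medskip\noindent
Let $X$ be the smooth toric variety whose fan is the cone over $\mathcal T\times\{1\}$. Its torus fixed points are the simplices $\sigma$. At the equivariant parameter $(\ii\xi/2,0)$, the divisor class $D_m$ restricts to $D^\sigma_m$, and the $I$-function restricts to $\Phi_\sigma$. The localization formula $\int_Xf=\sum_\sigma f|_\sigma/\prod_{m\in\sigma}D^\sigma_m$ then turns (\ref{thm2}) into (\ref{main2}).

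\subsection{One simplex and the tropical limit}

\paragraph{Lemma 3.} \emph{For $P_\sigma=\sum_{m\in\sigma}c_m\lambda^m$ and generic $\xi$ we have $\widehat\R_{P_\sigma}(\xi)=G_\sigma\prod_m|c_m|^{2D^\sigma_m}$.}

\paragraph{Proof.} Multiplying $P$ by a monomial changes $\widehat\R_P$ only at $\xi=0$. Rescaling the variables translates $\R_P$ and produces the factor $\prod|c_m|^{2D_m^\sigma}$. After a $\mathrm{GL}(n,\mathbb Z)$ substitution it remains to treat $1+\lambda_1+\dots+\lambda_n$.

We use the Bessel representation of the Mahler measure of a linear form, as in \cite{RTV}. For $\rho>0$ one has $\log\rho=\int_{\mathbb R}(J_0(e^t)-J_0(\rho e^t))\,dt$, and the integral of the absolute value is $O(1+|\log\rho|)$. Put $\rho=|\sum_{j=0}^ne^{x_j+\ii\theta_j}|$ and average over the angles. The addition formula for $J_0$ gives
\[
x_0+\R(x_1-x_0,\dots,x_n-x_0)=\int_{\mathbb R}\Big(J_0(e^t)-\prod_{j=0}^nJ_0(e^{t+x_j})\Big)dt .
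\]
Apply the forward difference with step $h$ in each of $x_0,\dots,x_n$, and set $x_0=0$. The right side becomes $-\int b(t)\prod_{j\ge1}b(t+x_j)\,dt$, where $b(t)=J_0(e^{t+h})-J_0(e^t)$ is integrable. With $\xi_0=-\sum_{j\geq1}\xi_j$, the Fourier transform of this identity is
\[
\widehat\R(\xi)\prod_{j=0}^n(e^{\ii h\xi_j}-1)=-\prod_{j=0}^n\widehat b(\xi_j).
\]
Weber's integral $\int_0^\infty k^{s-1}J_0(k)\,dk=2^{s-1}\Gamma(s/2)/\Gamma(1-s/2)$ converges absolutely for $0<\Re s<\frac12$. Passing to $\Re s=0$ in the transform of $b$, we get
\[
\widehat b(\xi_j)=(e^{\ii h\xi_j}-1)\,2^{-\ii\xi_j-1}\,\frac{\Gamma(-\ii\xi_j/2)}{\Gamma(1+\ii\xi_j/2)} .
\]
Choose $h$ so that no factor $e^{\ii h\xi_j}-1$ vanishes. Since $D^\sigma_j=\ii\xi_j/2$ and $\sum_{j=0}^n\xi_j=0$, the claim follows. \qed

\paragraph{Lemma 4.} \emph{On the generic set, $\widehat\R_P(\xi)$ is a continuous function of $\xi$ and $c$. Let $r\in\mathcal K$, and let $P(s)$ have coefficients $c_m(s)=e^{sr_m}c_m$. Then, as $s\to+\infty$,}
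\begin{equation}\label{trop}
\widehat\R_{P(s)}(\xi)=\sum_\sigma G_\sigma\prod_m|c_m(s)|^{2D^\sigma_m}+o(1).
\end{equation}

\paragraph{Proof.} For each $H\in\mathcal H$ choose a normal vector $\nu_H$ with $\langle\xi,\nu_H\rangle\notin2\pi\mathbb Z$. Let $\mathcal D$ be the product over $H$ of the second differences $f\mapsto2f-f(\cdot+\nu_H)-f(\cdot-\nu_H)$. Its symbol $\mathcal D(\xi)=\prod_H(2-2\cos\langle\xi,\nu_H\rangle)$ does not vanish at our $\xi$. If the exponents of a polynomial lie in one $H$, its Ronkin function is affine along $\nu_H$ and is killed by $\mathcal D$.

For any $r\in\mathbb R^\A$ consider the gap
\[
d_r(x)=T_r(x)-\min_{H\in\mathcal H}\ \max_{m\notin H}\,(r_m+\langle m,x\rangle)\ge0 .
\]
It is piecewise linear, Lipschitz and homogeneous of degree one in $(r,x)$. It vanishes exactly where the maximal terms of $T_r$ affinely span $\mathbb R^n$. We claim that
\begin{equation}\label{gap}
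|\mathcal D\R_P(x)|\le C\exp\big(-\alpha\,d_{\log|c|}(x)\big).
\end{equation}
If the gap is bounded, this holds because $\R_P$ is Lipschitz. If it is large, take the minimizing $H$ and delete the monomials off $H$. Then apply (\ref{delete}) at the finitely many points involved in $\mathcal D\R_P(x)$.

Since $d_0(x)>0$ for $x\ne0$, we have $d_r(x)\ge\delta|x|-C|r|$. So $\mathcal D\R_P$ decays exponentially, locally uniformly in $c$, and
\begin{equation}\label{FT}
\widehat\R_P(\xi)=\frac1{\mathcal D(\xi)}\int e^{-\ii\langle\xi,x\rangle}\,\mathcal D\R_P(x)\,d^nx .
\end{equation}
This proves continuity.

Now let $r\in\mathcal K$ and $x_\sigma=x_\sigma(r)$. The piecewise linear function $d_r$ vanishes only at the points $x_\sigma$ and grows linearly at infinity. Hence $d_r(x)\ge\delta\min_\sigma|x-x_\sigma|$. By homogeneity and (\ref{gap}),
\[
|\mathcal D\R_{P(s)}(x)|\le C\exp\big(-\alpha\delta\min_\sigma|x-sx_\sigma|\big)
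\]
uniformly in $s$. Also $\mathcal D\R_{P(s)}(sx_\sigma+x')\to\mathcal D\R_{P_\sigma}(x')$ for fixed $x'$, by (\ref{delete}). Split the integral (\ref{FT}) according to the nearest point $sx_\sigma$. Dominated convergence gives
\[
\widehat\R_{P(s)}(\xi)=\sum_\sigma e^{-\ii s\langle\xi,x_\sigma\rangle}\,\widehat\R_{P_\sigma}(\xi)+o(1).
\]
Since $-\ii\langle\xi,x_\sigma\rangle=2\sum_mD^\sigma_mr_m$, Lemma 3 gives (\ref{trop}). \qed

\subsection{Proof of Theorem 2}

Fix a generic $\xi$, and put $u(c)=\widehat\R_P(\xi)$ and $\partial_m=\partial/\partial c_m$. As a distribution in $c$, the function $u$ satisfies
\begin{equation}\label{GKZ}
\Big(\prod_{l_m>0}\partial_m^{l_m}-\prod_{l_m<0}\partial_m^{-l_m}\Big)u=0\quad(l\in\mathbb L),\qquad\sum_mc_m\partial_mu=0,\qquad\sum_mm\,c_m\partial_mu=\frac{\ii\xi}2\,u .
\end{equation}
It also satisfies the same equations with $\bar c,\bar\partial$ in place of $c,\partial$.

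Indeed, for fixed $\lambda$ the function $\log|P(\lambda)|$ depends on $c$ only through the linear form $\sum c_m\lambda^m$, so it satisfies the first equation. By (\ref{FT}), $u$ is a locally uniform limit of integrals of such functions. The other two equations follow from $u(e^{b_0+\langle m,b\rangle}c_m)=e^{\ii\langle\xi,\Re b\rangle}u(c)$, which holds for $b_0\in\mathbb C$ and $b\in\mathbb C^n$.

We use the following theorem \cite{GKZ,A}. If the semigroup generated by $\A\times\{1\}$ is normal and generates $\mathbb Z^{n+1}$, then outside a hypersurface the system (\ref{GKZ}) is an integrable connection of rank $n!\,\mathrm{vol}(\Delta)$. The hypotheses hold because $\mathcal T$ is unimodular, and the rank is then the number of simplices. The series $\Phi_\sigma$ solve the system \cite{GKZ}. They are linearly independent because they have different exponents $D^\sigma$, which are distinct modulo $\mathbb Z^\A$. So they form a basis of solutions.

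Choose monomials $\partial^{k_1}=1,\partial^{k_2},\dots$ that form a basis of the connection, and let $W(c)=(\partial^{k_i}\Phi_\sigma)$ be the Wronskian matrix. By the two systems, the matrix of distributions
\[
W(c)^{-1}\,(\partial^{k_i}\bar\partial^{k_j}u)\,\big(W(\bar c)^{\mathsf T}\big)^{-1}
\]
has zero differential outside a complex hypersurface. Work in the coordinates $\log c$, in which $\mathcal U$ is convex. Removing the hypersurface leaves it connected, and $u$ is continuous. Thus throughout $\mathcal U$
\[
u=\sum_{\sigma,\sigma'}G_{\sigma\sigma'}\,\Phi_\sigma(c)\,\Phi_{\sigma'}(\bar c)
\]
with constants $G_{\sigma\sigma'}$.

Along a ray $c(s)$ as in Lemma 4 we have $\Phi_\sigma=c^{D^\sigma}(1+o(1))$, and $|c^{D^\sigma}|$ stays constant because $D^\sigma$ is imaginary. Comparing with (\ref{trop}), we get
\[
\sum_{\sigma,\sigma'}(G_{\sigma\sigma'}-\delta_{\sigma\sigma'}G_\sigma)\,c(s)^{D^\sigma}\,\bar c(s)^{D^{\sigma'}}\longrightarrow0 .
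\]
The left side is a trigonometric polynomial in $s$, so it vanishes identically, and in particular at $s=0$. The functions $c^{D^\sigma}\bar c^{D^{\sigma'}}$ are distinct exponentials of $\log c$ and $\log\bar c$, hence linearly independent. Therefore $G_{\sigma\sigma'}=\delta_{\sigma\sigma'}G_\sigma$. \qed

\section{Genus zero amplitude from the volume}\label{s:GW}

We return to $n=2$ and extract the volume from Theorem 2 by letting $\xi\to0$. Now $X$ is an arbitrary smooth semi-projective toric Calabi--Yau threefold, with Euler number $\chi=2\,\mathrm{Area}(\Delta)$. We identify $\beta\in H_2(X,\mathbb Z)$ with $l\in\mathbb L$ by $l_m=D_m\cdot\beta$.

\subsection{Facets and the mirror map}

Let $c\in\mathcal U$. Each monomial $m$ exceeds the sum of the moduli of all others on an open set of $(x,y)$. To see this, add $s_0$ times a point where $m$ is the only maximal term of $T_{r_*}$ to such a point for $T_{\log|c|-s_0r_*}$. On this open set we can expand $\log P$. As in \cite{PR}, this gives $\R_P=\Re t_m+\langle m,(x,y)\rangle$, where
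\begin{equation}\label{mirror}
t_m=\log c_m-\sum_{l\in\mathbb L:\ l_m<0,\ l_k\ge0\ (k\ne m)}\frac{(-1)^{l_m}(-l_m-1)!}{\prod_{k\ne m}l_k!}\,c^l .
\end{equation}
This is the mirror map. The sum is small on $\mathcal U$, so $\Re t\in\mathcal K$. Put
\[
Q^\beta=\exp\sum_ml_mt_m,\qquad S_P=T_{\Re t}.
\]

By convexity $S_P\le\R_P$. If $m$ lies on a side $E$, then (\ref{mirror}) involves only the coefficients on $E$. Hence $\R_{P_E}$ is the maximum of the affine pieces of $S_P$ with $m\in E$, and $\ell_P\le S_P$. So $\R_P-S_P$ is non-negative and integrable.

We also need the transform of $S_P$. For $r\in\mathcal K$ let $P(s)$ have coefficients $e^{sr_m}$. By Lemma 1, $s^{-1}\R_{P(s)}(s\,\cdot)\to T_r$ uniformly. Taking this limit in (\ref{thm2}) gives $\widehat T_r=\frac18\int_Xe^{2\sum r_mD_m}$ for generic $\xi$. We apply this with $r=\Re t$.

\subsection{Zero frequency}

Let $N_\beta$ be the genus zero Gromov--Witten invariants of $X$, defined by localization for the torus that preserves the holomorphic volume form. They are rational numbers, independent of the equivariant parameters, and are those computed by the topological vertex \cite{LLLZ}. The Gopakumar--Vafa invariants are defined by $\sum N_\beta Q^\beta=\sum n_\beta\mathrm{Li}_3(Q^\beta)$.

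\paragraph{Theorem 3.} \emph{For $c\in\mathcal U$,}
\begin{equation}\label{thm3}
\iint_{\mathbb R^2}(\R_P-S_P)\,dx\,dy=\frac{\chi\,\zeta(3)}4-\frac12\,\Re\sum_{\beta\ne0}N_\beta\,Q^\beta\big(1-\log|Q^\beta|\big).
\end{equation}
\emph{Equivalently, formula (\ref{main3}) holds.}

\paragraph{Proof.} The equivariant mirror theorem for semi-projective toric manifolds \cite{G,CCIT}, with the loop parameter set to $1$, states that
\begin{equation}
I(c)=e^{\sum t_mD_m}J(Q),\qquad J(Q)=1+\sum_{\beta\ne0}Q^\beta\,\mathrm{ev}_*\frac{[\overline{\mathcal M}_{0,1}(X,\beta)]^{\rm vir}}{1-\psi}.
\end{equation}
The virtual dimension is $1$, so $J=1+J_2+J_3+\dots$ with $J_k$ of complex degree $k$. The string, divisor and dilaton equations give
\begin{equation}\label{sdd}
\int_XJ_2=0,\qquad\int_XD_mJ_2=\sum_\beta l_mN_\beta Q^\beta,\qquad\int_XJ_3=-2\sum_\beta N_\beta Q^\beta .
\end{equation}
These series converge for $s_0$ large, because $I$ converges and the mirror map is biholomorphic at the large radius point.

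On the Calabi--Yau torus we have $\sum D_m=0$ and $\sum D_m^3=3c_3(X)$. The Taylor series of $\log\Gamma$ therefore gives
\[
\widehat\Gamma:=\prod_m\frac{\Gamma(1-D_m)}{\Gamma(1+D_m)}=1+2\zeta(3)\,c_3(X)+(\text{degree}\ge5).
\]
By Theorem 2 and the formula for $\widehat T_r$,
\begin{equation}\label{diff}
\widehat\R_P(\xi)-\widehat S_P(\xi)=\frac18\int_Xe^{2\sum\Re t_m\,D_m}\Big(\widehat\Gamma\,J(Q)J(\bar Q)-1\Big).
\end{equation}

Replace $\xi$ by $h\xi$ and let $h\to0$. The left side tends to the integral in (\ref{thm3}), since $\R_P-S_P$ is integrable. On the right, the integrand at each fixed point is holomorphic in $h$, and a class of degree $k$ contributes a multiple of $h^{k-3}$. There are no terms of degree $0$ or $1$. The term of degree $2$ integrates to zero by (\ref{sdd}). The term of degree $3$ is
\[
2\zeta(3)\,c_3(X)+2\Big(\sum_m\Re t_m\,D_m\Big)\big(J_2(Q)+J_2(\bar Q)\big)+J_3(Q)+J_3(\bar Q).
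\]
By (\ref{sdd}) its integral is $2\zeta(3)\chi+4\,\Re\sum N_\beta Q^\beta(\log|Q^\beta|-1)$. Dividing by $8$ proves (\ref{thm3}). Summing over multiple covers gives (\ref{main3}). \qed

\medskip
Formula (\ref{diff}) also determines the shape itself, since the continuous integrable function $\R_P-S_P$ is fixed by its transform at generic $\xi$.

To compare with Theorem 1, assume again that no side of $\Delta$ is vertical. For $r\in\mathcal K$ and large $\Lambda$, the integral of $T_r$ over the rectangle in (\ref{Vdef}) is a homogeneous cubic polynomial in $(\Lambda,r)$. Let $p(r)$ be its finite part.

\paragraph{Corollary 2.} \emph{For nondegenerate $P$ with $c\in\mathcal U$,}
\begin{equation}\label{cor2}
\Re\F_{\rm top}=\sum_m\Re t_m\,\Re\frac{\partial\F_{\rm top}}{\partial t_m}-2\V,\qquad\F_{\rm top}=p(t)-\frac{\chi\,\zeta(3)}2+\sum_{\beta\ne0}N_\beta Q^\beta .
\end{equation}

\paragraph{Proof.} The volume $\V$ is $p(\Re t)$ plus the integral (\ref{thm3}). Any real cubic form satisfies $\Re\big(\sum\Re t_m\,\partial_{t_m}p(t)-p(t)\big)=2p(\Re t)$. The other terms match directly. \qed

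\medskip
So the genus zero string amplitude satisfies the same formula as the prepotential in (\ref{thm1}). This includes its constant map term and the curve classes that meet no compact divisor, which the closed $B$-periods do not see. By Corollary 1, (\ref{cor2}) determines $\V$ for all nondegenerate curves by analytic continuation.

\subsection{Examples}

\paragraph{Local $\mathbb P^1\times\mathbb P^1$.} For (\ref{toda}) the mirror map is
\[
t=\log(-U)-\sum_{a+b\geq1}\frac{(2a+2b-1)!}{a!^2\,b!^2}\,\frac{Z^a}{U^{2a+2b}},\qquad Q_F=e^{-2t},\qquad Q_B=Ze^{-2t}.
\]
Let $0<|Z|\le1$ and let $|U|$ be large, with arbitrary phases. The set $\{\ell_P\le s\}$ is a rectangle of area $2s(2s-\log|Z|)$ for $s\geq0$. Integrating this area gives $\iint(S_P-\ell_P)$, and Theorem 3 gives
\begin{equation}
V=\frac43(\Re t)^3-(\Re t)^2\log|Z|+\zeta(3)-\frac12\sum_{d_B,d_F}n_{d_B,d_F}\,\mathcal L\big(Q_B^{d_B}Q_F^{d_F}\big),
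\end{equation}
with $n_{1,0}=n_{0,1}=-2$, $n_{1,1}=-4$, and so on.

\paragraph{Two checks.} For $1+\lambda+\mu$ the sum over curves is empty and $V=\zeta(3)/4$. For the resolved conifold and for $A_1\times\mathbb C$ the only invariant is $n=1$ and $n=-1$ respectively, and
\[
V(1+\lambda+\mu+Q\lambda\mu)=\tfrac12\big(\zeta(3)-\mathcal L(Q)\big),\qquad V\big(\mu+(1+\lambda)(1+Q\lambda)\big)=\tfrac12\big(\zeta(3)+\mathcal L(Q)\big).
\]
By analyticity and continuity these formulas hold for $0<|Q|\le1$. The first vanishes at $Q=1$, as it must, since $P$ factorizes and $\R_P=\ell_P$. The second equals $\zeta(3)/8$ at $Q=-1$. This is also correct, since the Ronkin function of $1-\lambda^2+\mu$ is that of $1+\lambda+\mu$ with $x$ replaced by $2x$.

\section{Discussion}\label{s:disc}

The relation between the Ronkin volume and the prepotential does not depend on the Harnack property, on the genus, or on fixing the masses. The volume is the K\"ahler potential, and (\ref{thm1}) recovers the prepotential from it. The shape carries more information than its volume: its Fourier transform is built from the full equivariant $I$-function.

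Several questions remain open.
\begin{itemize}
\item The general limit shapes of \cite{KO05,S} depend on a second polynomial, and the Ronkin function corresponds to taking it equal to $\bar P$. When both polynomials have the same Newton polygon, it is natural to expect that (\ref{thm2}) persists with $\bar c$ replaced by the coefficients of the second one. We have not proved this.
\item Theorem 2 assumes a unimodular triangulation. For other regular triangulations we expect an additional sum over the twisted sectors of a toric orbifold.
\item Our theorems are about the limit shape. They do not construct the determinant of the Kasteleyn operator at finite flux, and they do not remove the inconsistency between freezing and the thermodynamic limit found in \cite[Section 4.2]{S}. Formulas (\ref{thm1}) and (\ref{thm3}) give exact values of the limiting volume against which such a construction can be tested.
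\end{itemize}

\end{document}
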